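\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\uppermu}{{\overline{\mu}}}
\newcommand{\del}{\partial}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Hypersurfaces with squarefree discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N32; Secondary 11E76, 14J70}

\begin{abstract}
Given $n \ge 2$ and $d \ge 3$ with $n \le 4$ or $d=3$,
we prove unconditionally that infinitely many squarefree integers
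occur as discriminants of hypersurfaces of degree $d$ in $\PP^n_\Z$.
This covers plane curves, surfaces and threefolds of every degree,
and cubic hypersurfaces of every dimension.
For the remaining $n$ and $d$,
we prove the same statement away from the primes dividing $d$.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

A form $f \in \Z[x_0,\dots,x_n]$ of degree $d$
has a {\em discriminant} $\Delta(f) \in \Z$,
whose prime factors are the primes
at which the hypersurface $f=0$ in $\PP^n_\Z$ has a singular fiber.
Poonen and Stoll~\cite{poonen-stoll} showed that
$\Delta(f)$ is squarefree exactly when this hypersurface is a regular scheme
and the singular locus of each singular fiber
is a single nondegenerate double point.
Such hypersurfaces ought to be common.
The condition $p^2 \mid \Delta(f)$ holds for a proportion $O(p^{-2})$
of all forms, and for no prime does it hold for every form.
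If different primes behave independently,
then $\Delta(f)$ is squarefree for a positive proportion of $f$.

Under the $abc$ conjecture this prediction is correct,
for a suitable notion of proportion,
by theorems of Granville~\cite{granville} and Poonen~\cite{poonen2003}.
Without that conjecture, it is difficult
even to find infinitely many squarefree values.
The polynomial $\Delta$ is irreducible of degree $(n+1)(d-1)^n$.
This degree is $27$ for plane quartics, $32$ for cubic surfaces,
and $1280$ for quintic threefolds,
while the general unconditional results
concern polynomials of much smaller degree
(see~\cite{hooley}, \cite{greaves},
and the recent preprint~\cite{openai}).

For $n=1$, Kedlaya~\cite{kedlaya} constructed
infinitely many squarefree discriminants in every degree.
Bhargava, Shankar and Wang~\cite{bsw1,bsw2} later found the density,
and with it proved the case of $\PP^1_\Z$
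of the arithmetic Bertini theorem proposed in~\cite[\S5]{poonen2004}.
Quadrics are elementary.
For $n \ge 2$ and $d \ge 3$,
the only case that we know to have been settled
is that of plane cubics, due to Bhargava~\cite{bhargava}.
(Oller~\cite{oller} has treated the related problem
for the families of curves attached to simple singularities.)
These density theorems rest on counting orbits in coregular representations,
and no suitable representation is known for general $n$ and $d$.

Here we extend Kedlaya's existence theorem
to plane curves, surfaces and threefolds of every degree,
and to cubic hypersurfaces of every dimension.
One consequence is that, for each $d \ge 3$,
there are infinitely many plane curves of degree $d$ over $\Q$
whose Jacobians are semistable with all Tamagawa numbers equal to $1$.

To describe the proof, call the variables $s,t,y_1,\dots,y_{n-1}$.
We fix a form $P$ and add to it a varying binary form $g(s,t)$.
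The derivatives $\del/\del y_i$ annihilate $g$,
so the singular points of all the forms $g+P$ lie on one fixed curve.
(In characteristic $p$, the addition of $p^{\text{th}}$ powers
serves the same purpose; see \cite[\S7]{poonen2003} and~\cite{poonen2004}.)
If the curve is a union of rational lines,
then $\Delta(g+P)$ is a product of translates of the binary discriminant.
The tail estimate of~\cite{bsw2} controls
the large square divisors of each factor,
and the geometric sieve of Ekedahl~\cite{ekedahl}
and Poonen~\cite{poonen2003} controls the common divisors of two factors.
It remains to choose $P$ so that the factors are distinct
and no prime gives an obstruction.
We have two constructions.
The first is a sum of polynomials of the kind used by Kedlaya.
The second, for cubics, is a sum of cubes divided by $3$.

The primes dividing $d$ are the delicate ones,
and when $n \ge 5$ and $d \ge 4$ we cannot handle them.
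In that range we prove only that the discriminant
can be made squarefree away from $d$;
the remark at the end of Section~\ref{sumsection} explains the obstacle.
Also, our forms lie in a linear family of dimension $d+1$,
so we obtain no positive density in the space of all forms.

\section{Definitions}
\label{definitions}

Fix $n \ge 2$ and $d \ge 3$, and put $m:=n-1$.
The letter $p$ always denotes a prime.

For forms of degree $d$ in $r+1$ variables, $\Delta$ is
the primitive integer polynomial in the coefficients
determined up to sign by
\begin{equation}
\label{discdef}
	\Res\left(\frac{\del f}{\del x_0},\dots,\frac{\del f}{\del x_r}\right)
	= \pm\, d^{\,((d-1)^{r+1}-(-1)^{r+1})/d} \, \Delta(f).
\end{equation}
It is irreducible, and homogeneous of degree $(r+1)(d-1)^r$.
If $f$ has coefficients in a field $k$ of any characteristic,
then $\Delta(f)=0$ if and only if $f$ has a {\em singular point},
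meaning a common zero in $\PP^r(\bar{k})$
of $f$ and its partial derivatives.
See~\cite{demazure} and~\cite[Chapter~13]{gkz}.
We use the same symbol $\Delta$ for $r=1$ and $r=n$.

Let $V \simeq \Z^{d+1}$ be the group of forms of degree $d$ in $\Z[s,t]$.
Let $V_B$ be the set of $g \in V$ with all coefficients in $[-B,B]$.
The {\em density} of $\calS \subseteq V$ is
	$$\mu(\calS) := \lim_{B \rightarrow \infty}
		\frac{\#(\calS \cap V_B)}{\# V_B},$$
when the limit exists.
We write $\uppermu(\calS)$ for the upper limit.

Let $P \in \Z[s,t,y_1,\dots,y_m]$ be a form of degree $d$.
A {\em splitting} of $P$ consists of a matrix $A \in \GL_m(\Q)$
and linear forms $L_{ij}$ over $\Q$,
for $1 \le i \le m$ and $1 \le j \le d-1$,
with the following two properties.
First,
	$$\left( \frac{\del P}{\del y_1},\dots,\frac{\del P}{\del y_m} \right) A
	= \left( \prod_{j=1}^{d-1} L_{1j},\dots,\prod_{j=1}^{d-1} L_{mj} \right).$$
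Second, for each $J=(j_1,\dots,j_m) \in \{1,\dots,d-1\}^m$,
the forms $s,t,L_{1j_1},\dots,L_{mj_m}$ are linearly independent.
The equations $L_{1j_1}=\dots=L_{mj_m}=0$ then define a line
$y=\phi_J(s,t)$, where $\phi_J$ is an $m$-tuple of linear forms over $\Q$.
Put
	$$h_J(s,t) := P(s,t,\phi_J(s,t)) \in V \otimes \Q.$$
We call $P$ {\em split} if it has a splitting
for which the $h_J$ are pairwise distinct.
We call a prime $p$ {\em good} for $P$
if $p \nmid \Delta(g+P)$ for some $g \in V$.

\section{Theorems}
\label{theorems}

Put $e:=2(d-1)^n$.

\begin{theorem}[Squarefree discriminants]
\label{main}
Suppose that $n \le 4$ or $d=3$.
Let $N$ be a positive integer.
Then there are infinitely many squarefree integers prime to $N$
of the form $\Delta(f)$,
with $f \in \Z[x_0,\dots,x_n]$ homogeneous of degree $d$.
For some $c>0$ and all large $X$,
at least $c X^{1/e}$ of them lie in $[-X,X]$.
\end{theorem}

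Rescaling $f$, or changing variables by an element of $\GL_{n+1}(\Q)$,
multiplies $\Delta(f)$ by the $(d-1)^n$-th power of a rational number.
Thus Theorem~\ref{main} gives infinitely many hypersurfaces
that are pairwise projectively inequivalent over $\Q$.

\begin{cor}
\label{curves}
For each $d \ge 3$, there are infinitely many
pairwise nonisomorphic smooth plane curves over $\Q$,
given by forms $f \in \Z[x_0,x_1,x_2]$ of degree $d$,
with the following properties.
The equation $f=0$ defines a regular semistable model over $\Z$
with geometrically integral fibers.
The Jacobian has conductor $|\Delta(f)|$,
and its Tamagawa number at every prime is $1$.
\end{cor}

The next result has no restriction on $n$ and $d$.

\begin{theorem}[Squarefree away from the degree]
\label{awayfromd}
There is a positive integer $D$, depending only on $n$ and $d$
and dividing a power of $d$, with the following property.
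For some $c>0$ and all large $X$,
there are at least $c X^{1/e}$ squarefree integers $k \in [-X,X]$ prime to $d$
such that $Dk=\Delta(f)$
for some form $f \in \Z[x_0,\dots,x_n]$ of degree $d$.
\end{theorem}

Both theorems will be deduced from a density computation
in the family $g+P$.

\begin{theorem}[Squarefree values in a split family]
\label{family}
Let $P$ be split, let $N$ be a positive integer, and let $g_0 \in V$.
Let
	$$\calS := \{\, g \in V : g \equiv g_0 \!\!\pmod{N}
	\text{ and $p^2 \nmid \Delta(g+P)$ for all $p \nmid N$} \,\}.$$
Let $c_p$ be the number of $g \in V/p^2V$
with $\Delta(g+P) \equiv 0 \pmod{p^2}$.
Then
	$$\mu(\calS) = N^{-(d+1)} \prod_{p \nmid N}
		\left( 1 - \frac{c_p}{p^{2d+2}} \right).$$
This density is positive if every prime $p \nmid N$ is good for $P$.
\end{theorem}

For cubics the family is easy to write down.
By Theorem~\ref{family} and Lemma~\ref{cubiclemma},
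the integral cubic form
	$$\frac{z_0^3+\dots+z_{n-1}^3-s^3}{3} + g(s,t),
	\qquad \text{where } s:=\sum_{i=0}^{n-1} 4^i z_i,$$
in the variables $z_0,\dots,z_{n-1},t$
has squarefree discriminant for a set of $g$ of positive density.

Theorems \ref{main} and~\ref{awayfromd} leave the following open.

\begin{question}
Can one take $D=1$ in Theorem~\ref{awayfromd}
when $n \ge 5$ and $d \ge 4$?
\end{question}

\section{Factoring the discriminant}
\label{factorsection}

In this section and the next, $P$ is a split form.
We regard
	$$F(g) := \Delta(g+P)$$
as an integer polynomial in the $d+1$ coefficients of $g$.

Put $f=g+P$.
Each $\del f/\del y_i = \del P/\del y_i$
vanishes on the line $y=\phi_J(s,t)$.
Therefore the chain rule gives
\begin{equation}
\label{chainrule}
	\frac{\del f}{\del s}(s,t,\phi_J) = \frac{\del (g+h_J)}{\del s},
	\qquad
	\frac{\del f}{\del t}(s,t,\phi_J) = \frac{\del (g+h_J)}{\del t}.
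\end{equation}

\begin{lemma}
\label{product}
There is a constant $C \in \Q^*$ such that
$F(g) = C \prod_J \Delta(g+h_J)$.
In particular, $F$ has degree $e$.
\end{lemma}

\begin{proof}
We use four standard properties of the resultant~\cite[\S5]{jouanolou}.
\begin{enumerate}
\item[(a)] Applying an invertible matrix to a set of arguments
of equal degree multiplies $\Res$ by a power of the determinant.
\item[(b)] $\Res$ is multiplicative in each argument.
\item[(c)] An invertible linear change of variables
multiplies $\Res$ by a power of the determinant.
\item[(d)] $\Res(G_0,G_1,y_1,\dots,y_m)$ is the resultant
of the binary forms $G_0|_{y=0}$ and $G_1|_{y=0}$.
\end{enumerate}
Write $\sim$ for equality up to a factor in $\Q^*$ independent of $g$.
By \eqref{discdef}, (a) and~(b),
	$$F(g) \sim
	\Res\left( \frac{\del f}{\del s},\frac{\del f}{\del t},
		\prod_j L_{1j},\dots,\prod_j L_{mj} \right)
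	= \prod_J \Res\left( \frac{\del f}{\del s},\frac{\del f}{\del t},
		L_{1j_1},\dots,L_{mj_m} \right).$$
In the factor indexed by $J$,
take $s,t,L_{1j_1},\dots,L_{mj_m}$ as the variables.
By (c), (d) and~\eqref{chainrule}, this factor is
	$$\sim \Res\left( \frac{\del (g+h_J)}{\del s},
		\frac{\del (g+h_J)}{\del t} \right) \sim \Delta(g+h_J).$$
There are $(d-1)^{n-1}$ factors, each of degree $2d-2$.
\end{proof}

\begin{lemma}
\label{coprime}
The polynomials $g \mapsto \Delta(g+h_J)$
are irreducible and pairwise relatively prime over $\Q$.
Hence $F$ has no repeated factor over $\Q$.
\end{lemma}

\begin{proof}
Each is a translate of an irreducible polynomial,
so we need only show that no two are proportional.
Suppose that those indexed by $J$ and $K$ are proportional, with $J \ne K$.
They have the same part of top degree, so they are equal.
Thus $\Delta(g+h)=\Delta(g)$ identically, where $h:=h_J-h_K \ne 0$.
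Choose a linear form $\ell$ not dividing $h$.
Then $\Delta(\ell^d+kh)=\Delta(\ell^d)=0$ for all $k \in \Z$.
On the other hand, $\ell^d/h$ defines a morphism $\PP^1 \rightarrow \PP^1$
of degree $d$ in characteristic $0$.
It has finitely many branch points,
so $\ell^d+kh$ has $d$ distinct zeros for all but finitely many $k$.
This is a contradiction.
\end{proof}

\section{Squarefree values in a split family}
\label{sievesection}

For an integer polynomial $G$ on $V$ and a number $M \ge 1$, let
	$$\calT_{G,M} := \{\, g \in V :
		\text{$p^2 \mid G(g)$ for some $p \ge M$} \,\}.$$
We need three known results, all of them unconditional.

\begin{lemma}
\label{known}
Let $G$ and $G'$ be nonzero integer polynomials on $V$.
\begin{enumerate}
\item[(a)] If $G$ has no repeated factor over $\Q$,
then $G$ has $O(p^{2d})$ zeros in $V/p^2V$.
\item[(b)] If $G$ and $G'$ are relatively prime over $\Q$, then
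	$$\lim_{M \rightarrow \infty} \uppermu \left( \{\, g \in V :
	\text{some $p \ge M$ divides both $G(g)$ and $G'(g)$} \,\} \right) = 0.$$
\item[(c)] There is $\delta>0$, depending only on $d$,
such that the number of $g \in V_B$
with $p^2 \mid \Delta(g)$ for some $p>B^{1/2}$ is $O(B^{d+1-\delta})$.
\end{enumerate}
\end{lemma}

Part~(a) is shown at the end of the proof of Theorem~3.2
of~\cite{poonen2003}.
Part~(b) is the geometric sieve~\cite{ekedahl};
in this form it follows by applying Lemma~5.1 of~\cite{poonen2003}
in each orthant.
Part~(c), which is much deeper, is Theorem~5 of~\cite{bsw2}
with the parameter $M$ there taken to be $B^{1/2}$.

The main step toward Theorem~\ref{family} is a tail estimate for $F$.

\begin{lemma}
\label{tail}
We have $\lim_{M \rightarrow \infty} \uppermu(\calT_{F,M})=0$.
\end{lemma}

\begin{proof}
We first treat the binary discriminant itself.
If $p \le B^{1/2}$, then each coset of $p^2V$
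contains $O((B/p^2)^{d+1})$ elements of $V_B$.
By Lemma~\ref{known}(a), there are then $O(B^{d+1}/p^2)$ forms $g \in V_B$
with $p^2 \mid \Delta(g)$.
Summing over $M \le p \le B^{1/2}$,
and using Lemma~\ref{known}(c) for the larger primes, we get
\begin{equation}
\label{binarytail}
	\uppermu(\calT_{\Delta,M}) = O(1/M).
\end{equation}

Choose a positive integer $R$ such that $Rh_J \in V$ for all $J$,
and such that the constant $C$ of Lemma~\ref{product} is a unit in $\Z[1/R]$.
Then
	$$G_J(g) := \Delta(Rg+Rh_J) = R^{2d-2} \Delta(g+h_J)$$
is an integer polynomial,
and $F$ equals $\prod_J G_J$ times a unit of $\Z[1/R]$.
Suppose that $M>R$, and that $p^2 \mid F(g)$ for some $p \ge M$.
Then one of two things happens.

\medskip
\noindent{\em Case 1.} $p^2 \mid G_J(g)$ for some $J$.

In this case $Rg+Rh_J \in \calT_{\Delta,M}$.
The map $g \mapsto Rg+Rh_J$ is injective,
and for large $B$ it carries $V_B$ into $V_{2RB}$.
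Thus, for each $J$, these $g$ have upper density at most
$(2R)^{d+1} \uppermu(\calT_{\Delta,M})$.
By~\eqref{binarytail}, this tends to $0$ as $M \rightarrow \infty$.

\medskip
\noindent{\em Case 2.} $p$ divides $G_J(g)$ and $G_K(g)$ for some $J \ne K$.

By Lemma~\ref{coprime}, we may apply Lemma~\ref{known}(b) to $G_J$ and $G_K$.
So, for each pair $J,K$,
the upper density of these $g$ tends to $0$ as $M \rightarrow \infty$.

\medskip
There are only finitely many indices, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Let $\calS_M$ be the set of $g \equiv g_0 \pmod{N}$
such that $p^2 \nmid F(g)$ for all $p<M$ not dividing $N$.
By the Chinese Remainder Theorem,
	$$\mu(\calS_M) = N^{-(d+1)} \prod_{p<M,\; p \nmid N}
		\left( 1 - \frac{c_p}{p^{2d+2}} \right).$$
We have $\calS \subseteq \calS_M \subseteq \calS \cup \calT_{F,M}$.
Letting $M \rightarrow \infty$ and using Lemma~\ref{tail}
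gives the formula for $\mu(\calS)$.

By Lemmas \ref{coprime} and~\ref{known}(a),
$c_p/p^{2d+2}=O(p^{-2})$.
Hence the product is positive unless one of its factors vanishes.
The factor at a good prime does not vanish.
\end{proof}

\section{Split forms of arbitrary degree}
\label{sumsection}

The summands in the next construction are homogeneous versions
of the polynomials of~\cite[\S2]{kedlaya}.
The congruence modulo $d!$ and the use of an integral
to separate critical values are also taken from there.

\begin{lemma}
\label{sumlemma}
There is a split form $P$ for which every prime $p \nmid d$ is good.
If $n \le 4$, then $P$ can be chosen so that every prime is good.
\end{lemma}

\begin{proof}
Let $\Pi$ be the product of the primes $p \le e$,
and let $u$ be the product of those that do not divide $d$.
Note that $e>d$.
Define linear forms
	$$\lambda_1 := us, \qquad \lambda_2 := ut, \qquad \lambda_3 := u(s+t),
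	\qquad \lambda_i := 0 \text{ for $i \ge 4$}.$$
Let $a_1:=1$, and let $a_i:=d$ for $i \ge 2$.
Let $r_{ij}$, for $1 \le i \le m$ and $2 \le j \le d-1$,
be integers to be chosen later.
Define $P_i(s,t,y)$ by $P_i(s,t,0)=0$ and
\begin{equation}
\label{Pi}
	\frac{\del P_i}{\del y} =
	\bigl( d a_i y + (d-1) \lambda_i \bigr)
	\prod_{j=2}^{d-1} \bigl( y - d!\, \Pi\, r_{ij} s \bigr),
\end{equation}
and put $P:=\sum_{i=1}^m P_i(s,t,y_i)$.
The right side of~\eqref{Pi} is congruent to
$d a_i y^{d-1}+(d-1)\lambda_i y^{d-2}$ modulo $d!\,\Pi$.
Integration introduces only denominators dividing $d!$.
Therefore $P$ has integer coefficients, and
\begin{equation}
\label{congruence}
	P \equiv \sum_{i=1}^m \left( a_i y_i^d + \lambda_i y_i^{d-1} \right)
	\pmod{\Pi}.
\end{equation}

The factors in~\eqref{Pi} give a splitting of $P$,
with $A$ the identity matrix.
We now choose the $r_{ij}$ so that the $h_J$ are distinct.
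At $(s,t)=(1,0)$, the roots of~\eqref{Pi} are
	$$\rho_{i1} := -\frac{(d-1)\lambda_i(1,0)}{d a_i},
	\qquad \rho_{ij} := d!\, \Pi\, r_{ij} \quad (2 \le j \le d-1).$$
Put $v_{ij}:=P_i(1,0,\rho_{ij})$,
so that $h_J(1,0)=\sum_i v_{ij_i}$.
For $j \ne k$, the difference
	$$v_{ij}-v_{ik}
	= d a_i \int_{\rho_{ik}}^{\rho_{ij}} \prod_{l=1}^{d-1} (y-\rho_{il}) \,dy$$
is a polynomial in $r_{i2},\dots,r_{i,d-1}$.
Let these variables take real values.
We can arrange that $\rho_{ij}=\rho_{ik}$, and then the integral is zero.
We can also arrange that $\rho_{ij} \ne \rho_{ik}$
with no $\rho_{il}$ strictly between them, and then it is nonzero.
So this polynomial is nonconstant.
For $J \ne K$, it follows that $h_J(1,0)-h_K(1,0)$
is a nonempty sum of nonconstant polynomials in disjoint sets of variables,
and hence is a nonzero polynomial.
Choose integers $r_{ij}$ at which none of these finitely many
polynomials vanishes.
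Then $P$ is split.

It remains to examine the primes.

\medskip
\noindent{\em Case 1.} $p>e$.

The $\phi_J$ and $h_J$ have coefficients in $\Z[1/d]$,
so they can be reduced modulo $p$.
The binary discriminant is a nonzero polynomial modulo $p$.
Hence there is a binary form $g$ over $\overline{\F}_p$
with $\Delta(g+h_J) \ne 0$ for all $J$.
Suppose that $(s:t:y)$ is a singular point of $g+P$.
By~\eqref{Pi}, we have $y=\phi_J(s,t)$ for some $J$,
and therefore $(s,t) \ne (0,0)$.
By~\eqref{chainrule}, $(s:t)$ is then a singular point of $g+h_J$,
which is impossible.
Thus $F$ is not the zero polynomial modulo $p$.
Its degree is at most $e<p$,
so it does not vanish on all of $\F_p^{d+1}$.
Hence $p$ is good.

\medskip
\noindent{\em Case 2.} $p \le e$ and $p \nmid d$.

Here $p \mid u$ and $p \nmid a_i$.
Take $g=s^d+t^d$.
By~\eqref{congruence}, $g+P$ reduces to the diagonal form
$s^d+t^d+\sum a_i y_i^d$, which has no singular point.
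Hence $p$ is good.

\medskip
\noindent{\em Case 3.} $p \mid d$ and $n \le 4$.

Here $p \nmid u$ and $m \le 3$.
Choose $g$ whose reduction is $s g_1$,
where $g_1 \in \F_p[s,t]$ is an irreducible form of degree $d-1 \ge 2$.
Modulo $p$, the form $g$ has no repeated zero,
and its only zero in $\PP^1(\F_p)$ is $s=0$.
By~\eqref{congruence}, $g+P$ reduces to
	$$f = g + y_1^d
	+ u \left( s y_1^{d-1} + t y_2^{d-1} + (s+t) y_3^{d-1} \right),$$
where we read $y_i$ as $0$ if $i>m$.
Suppose that $(s:t:y)$ is a singular point of $f$.

If $s=t=0$, then the equation $f=0$ gives $y_1=0$.
The equations $\del f/\del s=\del f/\del t=0$ become
	$$y_1^{d-1}+y_3^{d-1} = y_2^{d-1}+y_3^{d-1} = 0.$$
So all coordinates vanish, which is absurd.

Thus $(s,t) \ne (0,0)$,
and at most one of $\lambda_1,\lambda_2,\lambda_3$ vanishes at $(s,t)$.
Since $\del f/\del y_i = -\lambda_i y_i^{d-2}$,
we have $y_i=0$ whenever $\lambda_i \ne 0$.
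If every $y_i$ is zero, then $(s:t)$ is a repeated zero of $g$,
and there is none.
If $y_1 \ne 0$, then $s=y_2=y_3=0$, so $f=y_1^d \ne 0$.
If $y_2 \ne 0$ or $y_3 \ne 0$,
then $(s:t)$ is $(1:0)$ or $(1:-1)$, and $f=g(s,t) \ne 0$.
Each possibility is contradictory, so $p$ is good.
\end{proof}

\begin{rem}
For $n \ge 5$, no integral form $f=g(s,t)+\sum_i P_i(s,t,y_i)$
has squarefree discriminant.
Indeed, let $p \mid d$.
Modulo $p$, every $\del f/\del y_i$ vanishes on the subspace $s=t=0$,
which is a $\PP^{n-2}$.
Inside this subspace, the singular subscheme is therefore cut out
by three equations, of degrees $d$, $d-1$ and $d-1$.
It has positive dimension or length $d(d-1)^2$,
so $p^2 \mid \Delta(f)$ by~\cite{poonen-stoll}.
To go further, one needs a form in which the $y_i$ are linked.
\end{rem}

\section{Split cubic forms}
\label{cubicsection}

When $d=3$, we can link the variables by a linear relation
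and still factor the derivatives, as differences of squares.
The resulting product over choices of signs is familiar from
the discriminant of a cubic surface in Sylvester's pentahedral form;
see~\cite{elsenhans-jahnel}.

\begin{lemma}
\label{cubiclemma}
Let $d=3$.
Put $z_i:=y_i$ for $1 \le i \le m$, and $z_0:=s-\sum_{i=1}^m 4^i y_i$.
Then
	$$P := \frac{z_0^3+z_1^3+\dots+z_m^3-s^3}{3}$$
is a split integral form, and every prime is good for $P$.
\end{lemma}

\begin{proof}
The forms $t,z_0,\dots,z_m$ are a system of coordinates over $\Z$,
in which $s=\sum_{i=0}^m 4^i z_i$.
Modulo $3$ we have $s^3 \equiv (\sum z_i)^3 \equiv \sum z_i^3$,
so $P$ has integer coefficients.

In the coordinates $s,t,y_1,\dots,y_m$, we have
	$$\frac{\del P}{\del y_i} = z_i^2-4^i z_0^2
	= (z_i-2^i z_0)(z_i+2^i z_0).$$
Index the choices of factors by $\epsilon \in \{\pm 1\}^m$.
If $z_i=\epsilon_i 2^i z_0$ for $1 \le i \le m$, then
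	$$s = \sigma_\epsilon z_0
	\quad \text{and} \quad
	\sum_{i=0}^m z_i^3 = \sigma_\epsilon z_0^3,
	\qquad \text{where }
	\sigma_\epsilon := 1+\sum_{i=1}^m \epsilon_i 8^i.$$
Since $\sigma_\epsilon \ne 0$,
the forms $s$, $t$ and $z_i-\epsilon_i 2^i z_0$
vanish simultaneously only at the origin.
So we have a splitting, and
	$$h_\epsilon = \frac{\sigma_\epsilon^{-2}-1}{3} \, s^3.$$
If $i$ is the first index at which $\epsilon$ and $\epsilon'$ differ,
then
$\sigma_\epsilon-\sigma_{\epsilon'} \equiv \pm 2 \cdot 8^i \pmod{8^{i+1}}$.
Also $\sigma_\epsilon+\sigma_{\epsilon'} \equiv 2 \pmod{8}$.
Hence the $\sigma_\epsilon^2$ are distinct, and $P$ is split.

If $p \ne 3$, choose $b \in \Z$ with $3b \equiv 1 \pmod{p}$,
and take $g=t^3+bs^3$.
Then $g+P$ reduces to $t^3+b\sum z_i^3$, which has no singular point.

If $p=3$, take $g=t^3-s^2t$, and let $f$ be the reduction of $g+P$.
In the coordinates $t,z_0,\dots,z_m$, we have
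	$$\frac{\del f}{\del t} = -s^2, \qquad
	\frac{\del f}{\del z_i} = z_i^2-4^i(s^2+2st).$$
At a singular point, the first equation gives $s=0$,
the others give $z_0=\dots=z_m=0$,
and then $f=0$ gives $t=0$.
So there is no singular point.
\end{proof}

\section{Counting discriminants}
\label{countingsection}

We now pass from sets of forms to sets of discriminants.

\begin{lemma}
\label{values}
Let $P$ be split, and let $\calS \subseteq V$ have positive density.
Then for some $c>0$ and all large $X$,
the set $\{\, \Delta(g+P) : g \in \calS \,\}$
has at least $cX^{1/e}$ elements in $[-X,X]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{product}, $F$ has degree $e$.
So there is $\kappa>0$ such that, for large $X$ and $B=\kappa X^{1/e}$,
we have $|F| \le X$ on $V_B$.
A polynomial of degree $e \ge 1$ takes any given value
at most $e(2B+1)^d$ times on $V_B$.
For large $B$, the set $\calS \cap V_B$ has
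at least $\mu(\calS) B^{d+1}$ elements.
Hence the number of values of $F$ on this set
is at least a positive constant times $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{sumlemma} (if $n \le 4$) or Lemma~\ref{cubiclemma} (if $d=3$)
provides a split form $P$ for which every prime is good.
By the Chinese Remainder Theorem,
there is $g_0 \in V$ with $\Delta(g_0+P)$ prime to $N$.
The set $\calS$ of Theorem~\ref{family} has positive density.
For $g \in \calS$, the integer $\Delta(g+P)$ is prime to $N$,
and hence is squarefree.
Now apply Lemma~\ref{values}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{awayfromd}]
Take $P$ from Lemma~\ref{sumlemma},
and choose $g_0 \in V$ with $\Delta(g_0+P) \ne 0$.
Let $D$ be the largest positive divisor of $\Delta(g_0+P)$
that divides a power of $d$, and put $N:=dD$.
Every $p \nmid N$ is good,
so the set $\calS$ of Theorem~\ref{family} has positive density.
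For $g \in \calS$, we have $\Delta(g+P) \equiv \Delta(g_0+P) \pmod{dD}$.
Thus $\Delta(g+P)/D$ is an integer prime to $d$,
and it is squarefree by the definition of $\calS$.
Again Lemma~\ref{values} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
Let $f$ be a ternary form of degree $d$ with squarefree discriminant,
and let $Y \subset \PP^2_\Z$ be the scheme $f=0$.
It is smooth over $\Z[1/\Delta(f)]$.
Let $p \mid \Delta(f)$.
By~\cite{poonen-stoll}, $Y_{\Z_p}$ is regular,
and the only singularity of its special fiber is one node.
In particular the fiber is geometrically reduced.
If it were geometrically a union of two curves of degrees $a$ and $d-a$,
they could meet only at the node, with intersection multiplicity $1$.
This contradicts B\'ezout's theorem, since $a(d-a) \ge 2$.
So the fiber is geometrically integral.

It follows that $\Pic^0_{Y_{\Z_p}/\Z_p}$ is the N\'eron model
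of the Jacobian~\cite[\S9.5, Theorem~1]{blr}.
Its special fiber is connected,
and is an extension of an abelian variety
by a torus of dimension $1$~\cite[\S9.2, Example~8]{blr}.
Thus the Tamagawa number and the conductor exponent at $p$
both equal $1$.
Theorem~\ref{main} supplies such curves
with infinitely many different conductors $|\Delta(f)|$,
and curves with different conductors are not isomorphic.
\end{proof}

\end{document}
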